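# A short proof of existence for rough differential equations with power-type coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Tindel proved that the equation $dy=\sigma(y)\,dx$, driven by a $\gamma$-Hölder rough path with $\frac13<\gamma\le\frac12$, has a $\gamma$-Hölder solution absorbed at the origin when $\sigma(\xi)$ behaves like $|\xi|^\kappa$ and $\kappa+\gamma>1$. We give a short proof that uses only Taylor's formula and a diagonal subsequence. It also removes their assumptions that the driver is Hölder-rough, geometric and more regular than $C^\gamma$, and that $\sigma$ is radial, bounded and bounded below by a power.

## 1. Previous results and what is new

We consider the equation
$$
y_t=a+\sum_{j=1}^d\int_0^t\sigma_j(y_u)\,dx^j_u,\qquad t\in[0,T],\quad a\in\mathbb R^m, \tag{1}
$$
where $x$ is a $\gamma$-Hölder rough path and $\frac13<\gamma\le\frac12$.

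Davie [D] proved local existence when $\sigma\in C^\beta$ with $\beta>1/\gamma-1$. The recent a priori bounds of Agabiti, Bonicelli and Zambotti [ABZ] require $\sigma$ to be Lipschitz. Neither result covers $\sigma(\xi)=|\xi|^\kappa$ with $\kappa<1$.

Such coefficients were treated by León, Nualart and Tindel [LNT] for $\gamma>\frac12$, and by Chakraborty and Tindel [CT] in the rough case. The main theorem of [CT] is Theorem 1.2 (we use the numbering of the August 2017 arXiv version). For $\kappa+\gamma>1$, it gives a $\gamma$-Hölder solution of (1) on $[0,T]$ that either never vanishes or stays at $0$ from its first zero onward.

The proof in [CT] is the only one I know. It solves the equation away from $0$ by the classical theory, and introduces the successive exit times from two interlaced families of dyadic annuli. It estimates an Euler scheme in each annulus, and refines these estimates twice using extra regularity of $x$. It then bounds the gaps between exit times from below and, using a roughness hypothesis on $x$, from above. Finally it sums over the exit times.

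The proof below needs none of this structure. We run one Euler scheme on all of $[0,T]$, regardless of whether it approaches the origin. An elementary two-point inequality shows that the Hölder norm $L$ of its remainder satisfies
$$
L\le qL+C(1+L)^\kappa\qquad\text{with } q<1.
$$
Since $\kappa<1$, this bounds $L$, and we pass to the limit. No existence theorem or sewing lemma is invoked.

**Credit.** The scheme, identity (6) and the strategy of bisection followed by compactness are Davie's [D]. Brault and Lejay [BL] developed an abstract form of that strategy which allows a Hölder modulus in space. The idea that the noise weakens near the origin, leading to the condition $\kappa+\gamma>1$, comes from [LNT, CT]. The new ingredient is the lemma in Section 3, which lets Davie's argument run through the singularity.

## 2. Statement

Fix $\frac13<\gamma\le\frac12$ and $1-\gamma<\kappa<1$. All norms are Euclidean, and $z_{st}=z_t-z_s$ for a path $z$.

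**The driver** is a pair $(x,\mathbb X)$ with values in $\mathbb R^d$ and $\mathbb R^{d\times d}$ such that, for $0\le s\le u\le t\le T$,
$$
|x_{st}|\le N(t-s)^\gamma,\qquad |\mathbb X_{st}|\le N^2(t-s)^{2\gamma},\qquad
\mathbb X_{st}=\mathbb X_{su}+\mathbb X_{ut}+x_{su}\otimes x_{ut}. \tag{2}
$$
These conditions make $x$ and $\mathbb X$ continuous.

**The coefficient** $\sigma=(\sigma_1,\dots,\sigma_d)$ consists of vector fields on $\mathbb R^m$ satisfying the following hypothesis.

> **(H)** There is a $1$-Lipschitz function $\rho:\mathbb R^m\to[0,\infty)$ such that $\sigma=0$ on $Z=\{\rho=0\}$. Outside $Z$, $\sigma$ is $C^2$ and $|D^k\sigma|\le K\rho^{\kappa-k}$ for $k=0,1,2$.

The case to keep in mind is $\rho(\xi)=|\xi|$ and $Z=\{0\}$.

Put $g_{ij}=D\sigma_j\,\sigma_i$ outside $Z$, and $g=0$ on $Z$. For $v\in\mathbb R^d$ and $V\in\mathbb R^{d\times d}$, write
$$
\sigma v=\sum_j\sigma_jv^j,\qquad gV=\sum_{i,j}g_{ij}V^{ij},\qquad gv=\Big(\sum_i g_{ij}v^i\Big)_{j\le d}.
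$$
Thus $(gv)w=g(v\otimes w)$, and $gv=D\sigma\,(\sigma v)$ outside $Z$.

For any $\mathbb R^m$-valued function $y$ on a subset of $[0,T]$, define
$$
\begin{aligned}
R_{st}&=y_{st}-\sigma(y_s)x_{st}-g(y_s)\mathbb X_{st},\\
A_{st}&=\sigma(y_t)-\sigma(y_s)-g(y_s)x_{st},\\
B_{st}&=g(y_t)-g(y_s).
\end{aligned}
$$
Finally, set
$$
p=\min\Big\{3,\frac1{1-\kappa}\Big\}\in(2,3],\qquad \theta=p\gamma .
$$
The assumptions $\gamma>\frac13$ and $\kappa+\gamma>1$ say exactly that $\theta>1$.

**Theorem.** *Assume (2) and (H). For every $a\in\mathbb R^m$ there is $y\in C^\gamma([0,T];\mathbb R^m)$ with the following properties.*

*(i) Uniformly in $0\le s<t\le T$,*
$$
R_{st}=O\big((t-s)^{\theta}\big),\qquad A_{st}=O\big((t-s)^{\theta-\gamma}\big),\qquad B_{st}=O\big((t-s)^{\theta-2\gamma}\big). \tag{3}
$$

*(ii) The path $y$ solves (1) on $[0,T]$. That is, for every $t$, as the mesh of a partition $\pi$ of $[0,t]$ tends to $0$,*
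$$
y_t=a+\lim_{|\pi|\to0}\sum_{[u,v]\in\pi}\big(\sigma(y_u)x_{uv}+g(y_u)\mathbb X_{uv}\big). \tag{4}
$$

*(iii) Either (A) $y$ never meets $Z$, or (B) $y$ first meets $Z$ at a time $\tau\le T$ and is constant on $[\tau,T]$.*

The bounds on $A$ and $B$ say that $\sigma(y)$ is controlled by $x$, with Gubinelli derivative $g(y)$ and a remainder of order $\eta=\theta-\gamma$, where $\eta+\gamma>1$. So the limit in (4) is the usual rough integral of [G] and [CT, Definition 2.5 and Theorem 2.8]. This holds on the whole interval, including across $\tau$.

**This contains [CT, Theorem 1.2].** Hypotheses 3.1 and 3.5 of [CT] imply (H) with $\rho(\xi)=|\xi|$, and (iii) is then their alternative (A)/(B). We include in (B) the boundary case of a first zero exactly at $T$, which their statement does not list.

If the power bounds are assumed only near the origin, with $\sigma$, $D\sigma$ and $D^2\sigma$ bounded away from it, take $\rho(\xi)=\min\{|\xi|,1\}$. For this $\rho$ one may lower $\kappa$ in (H), so assuming $\kappa<1$ loses nothing.

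The following assumptions of [CT] are not needed:

- the extra regularity of the driver (Hypothesis 4.6), its Hölder roughness (Hypothesis 4.10), and its geometricity;
- the lower bound $|\sigma(\xi)|\gtrsim|\xi|^\kappa$;
- the radial symmetry and boundedness of $\sigma$ imposed by Hypothesis 3.1.

Moreover, taking $\rho=\operatorname{dist}(\cdot,Z)$ replaces the origin by any nonempty closed set.

## 3. Proof

We may assume $T=N=1$. Indeed, we can rescale time and then replace $(x,\mathbb X,\sigma)$ by $(x/\lambda,\mathbb X/\lambda^2,\lambda\sigma)$, which leaves $R$ unchanged. From now on, $C$ and the constants implicit in $\lesssim$ depend only on $K,\kappa,m,d$.

By (H) and the product rule,
$$
|g|\lesssim\rho^{2\kappa-1}\ \text{ on }\mathbb R^m,\qquad |Dg|\lesssim\rho^{2\kappa-2}\ \text{ outside }Z. \tag{5}
$$
Since $\kappa>\frac12$, both $\sigma$ and $g$ are continuous on $\mathbb R^m$. For any function $y$ and any $s\le u\le t$, the last relation in (2) gives
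$$
R_{st}=R_{su}+R_{ut}+A_{su}x_{ut}+B_{su}\mathbb X_{ut}. \tag{6}
$$

### A two-point inequality

The following lemma involves only the two points $y_s$ and $y_t$. Far from $Z$ it is Taylor's formula. Near $Z$, each term in $A_{st}$ and $B_{st}$ is small enough by itself.

**Lemma.** *Let $0\le s<t\le1$, $h=(t-s)^\gamma$ and $\Lambda\ge1$. If $\rho(y_s)\le\Lambda$ and $|R_{st}|\le\Lambda h^p$, then*
$$
|A_{st}|\lesssim\Lambda^\kappa h^{p-1},\qquad |B_{st}|\lesssim\Lambda^\kappa h^{p-2}.
$$

*Proof.* Since $p(1-\kappa)\le1$ and $2\kappa-1\le\kappa$, we have
$$
(\Lambda z^p)^\kappa\le\Lambda^\kappa z^{p-1},\qquad (\Lambda z^p)^{2\kappa-1}\le\Lambda^\kappa z^{p-2}\qquad(0\le z\le1). \tag{7}
$$
Write $\ell=\rho(y_s)=\Lambda r^p$, with $0\le r\le1$. By (H), (5), (7) and $\Lambda^\kappa\le\Lambda$,
$$
|\sigma(y_s)x_{st}|\lesssim\Lambda r^{p-1}h,\qquad
|y_{st}-\sigma(y_s)x_{st}|\lesssim\Lambda\,(r^{p-2}h^2+h^p). \tag{8}
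$$
When $h\le r$, put $\varepsilon=h/r\le 1$. Since $p>2$, (8) then gives
$$
|y_{st}|\lesssim\ell\varepsilon,\qquad |y_{st}-\sigma(y_s)x_{st}|\lesssim\ell\varepsilon^2. \tag{9}
$$
Hence there is $c\in(0,1]$, depending only on $K,\kappa,m,d$, such that $h\le cr$ implies $|y_{st}|\le\ell/2$.

*Case 1: $h\le cr$.* Then $\rho\ge\ell/2$ on the segment from $y_s$ to $y_t$. Write
$$
A_{st}=\big[\sigma(y_t)-\sigma(y_s)-D\sigma(y_s)y_{st}\big]+D\sigma(y_s)\big[y_{st}-\sigma(y_s)x_{st}\big].
$$
Apply Taylor's formula on the segment together with (9). Then use (7) with $z=r$, and $p\le3$. This yields
$$
\begin{aligned}
|A_{st}|&\lesssim\ell^{\kappa-2}(\ell\varepsilon)^2+\ell^{\kappa-1}\ell\varepsilon^2
\lesssim\ell^\kappa\varepsilon^2\le\Lambda^\kappa r^{p-1}\varepsilon^{p-1}=\Lambda^\kappa h^{p-1},\\
|B_{st}|&\lesssim\ell^{2\kappa-2}\,\ell\varepsilon=\ell^{2\kappa-1}\varepsilon\le\Lambda^\kappa r^{p-2}\varepsilon^{p-2}=\Lambda^\kappa h^{p-2}.
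\end{aligned}
$$

*Case 2: $h>cr$.* Then $\rho(y_s)\lesssim\Lambda h^p$, and $|y_{st}|\lesssim\Lambda h^p$ by (8). Hence also $\rho(y_t)\lesssim\Lambda h^p$. By (H), (5) and (7) with $z=h$, we have
$$
|\sigma|\lesssim\Lambda^\kappa h^{p-1},\qquad |g|\lesssim\Lambda^\kappa h^{p-2}
$$
at both $y_s$ and $y_t$. Since $|x_{st}|\le h$, the triangle inequality finishes the proof. ∎

### Proof of the theorem

**Step 1: a uniform bound for the Euler scheme.** On the grid $\Pi_n=2^{-n}\mathbb Z\cap[0,1]$, define $y=y^n$ by $y_0=a$ and
$$
y_t=y_s+\sigma(y_s)x_{st}+g(y_s)\mathbb X_{st}\qquad\text{for adjacent }s<t\text{ in }\Pi_n.
$$
Thus $R_{st}=0$ for adjacent points. Put
$$
L=\max_{s<t\text{ in }\Pi_n}\frac{|R_{st}|}{(t-s)^\theta}<\infty,\qquad b=1+\rho(a)+|\sigma(a)|+|g(a)|.
$$
For $s\in\Pi_n$, the definition of $R_{0s}$ gives $\rho(y_s)\le\rho(a)+|y_s-a|\le L+b$. So the lemma applies to every pair of grid points, with $\Lambda=L+b$.

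If $L>0$, the maximum is attained at a non-adjacent pair $s<t$. Let $u$ be a grid point nearest to its midpoint. Both $u-s$ and $t-u$ are at most $\frac23(t-s)$, so
$$
(u-s)^\theta+(t-u)^\theta\le(2/3)^{\theta-1}(t-s)^\theta.
$$
By the lemma, the last two terms of (6) have norm at most $C(L+b)^\kappa(t-s)^\theta$. Dividing (6) by $(t-s)^\theta$ therefore gives
$$
L\le(2/3)^{\theta-1}L+C(L+b)^\kappa.
$$
Since $\theta>1$ and $\kappa<1$, it follows that $L\le L_*$ for some $L_*$ independent of $n$. In particular, $|y^n_s-a|\le L_*+b$ for all $n$ and all $s\in\Pi_n$.

**Step 2: passage to the limit.** A diagonal subsequence of $(y^n)$ converges at every dyadic time to a bounded function $y$. Since $\sigma$ and $g$ are continuous,
$$
|R_{st}|\le L_*(t-s)^\theta \tag{10}
$$
for all dyadic $s<t$. As $\sigma(y)$ and $g(y)$ are bounded, (10) shows that $y$ is $\gamma$-Hölder on the dyadic times. It therefore extends to a path in $C^\gamma([0,1];\mathbb R^m)$, and (10) holds for all $s<t$ by continuity.

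**Step 3: absorption.** If $y$ meets the closed set $Z$, let $\tau$ be the first time it does so, and replace $y_t$ by $y_{\min(t,\tau)}$. The new path is $\gamma$-Hölder and satisfies (iii). Its remainder $R_{st}$ is unchanged if $t\le\tau$. It vanishes if $s\ge\tau$, because $\sigma$ and $g$ vanish on $Z$. If $s<\tau<t$, then (6), (10) and the lemma give
$$
R_{st}=R_{s\tau}+A_{s\tau}x_{\tau t}+B_{s\tau}\mathbb X_{\tau t}=O\big((t-s)^\theta\big).
$$

**Step 4: the equation.** We now have a bounded path with $R_{st}=O((t-s)^\theta)$ uniformly on $[0,1]$. The lemma, with one sufficiently large $\Lambda$, gives the other two bounds in (3). Finally, $y_t-a$ differs from the sum in (4) by
$$
\sum_{[u,v]\in\pi}R_{uv}=O(|\pi|^{\theta-1}),
$$
which tends to $0$. This proves (ii). ∎

## 4. Two complements

Neither remark is used in the proof above.

**The solution is the one constructed in [CT].** Suppose, as in [CT], that $Z=\{0\}$ and that $\sigma$ is locally $C^\beta$ outside the origin for some $\beta>1/\gamma$. Davie [D, Section 3] proved that, for a $C^\beta$ coefficient, at most one path from a given point satisfies $R_{st}=O((t-s)^\theta)$ with $\theta>1$. Applied to cut-offs of $\sigma$, this shows that any two solutions agree until they reach $0$. The absorbed solution is therefore unique and equals the path of [CT, Theorem 4.1]. So the Hölder continuity of that particular path [CT, Proposition 4.12] also follows.

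**The scalar formula.** The other result stated in the introduction of [CT], their Theorem 1.1, already has a short proof. We include it for completeness and claim no novelty. Let $m=d=1$, $x_0=0$, $\mathbb X_{st}=\frac12x_{st}^2$ and $\sigma(\xi)=|\xi|^\kappa$. The inverse of $\phi(\xi)=\int_0^\xi dz/\sigma(z)$ is
$$
\psi(z)=\operatorname{sgn}(z)\big((1-\kappa)|z|\big)^{1/(1-\kappa)}.
$$
It satisfies $\psi'=\sigma\circ\psi$ and $\psi''=g\circ\psi$, and $\psi''$ is locally $(p-2)$-Hölder. For $y_t=\psi(x_t+\phi(a))$, Taylor's formula gives
$$
R_{st}=O(|x_{st}|^p),\qquad A_{st}=O(|x_{st}|^{p-1}),\qquad B_{st}=O(|x_{st}|^{p-2}).
$$
Hence (3) holds, and $y$ solves (1) as in Step 4.
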